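# On woven Gaussian Gabor frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the Gabor frames generated by any $M$ Gaussians over a separated set of lower Beurling density greater than $M$ are woven. For every choice of $M$ pairwise non-proportional Gaussians, the number $M$ cannot be lowered. This gives the exact density above which the weaving problem of Bemrose, Casazza, Gröchenig, Lammers and Lynch has an affirmative answer. The proof rests on a bound for the zeros of one Gaussian spectrogram by the area on which all the spectrograms are large. The extremal examples come from Theta functions.

## §1. Introduction

Let $\pi_z$ denote the time-frequency shift
$$\pi_zf(t)=e^{2\pi i\xi(t-x/2)}f(t-x),\qquad z=(x,\xi)\in\mathbb R^2,$$
on $L^2(\mathbb R)$. A *Gaussian* is a function $g(t)=\exp(\pi i\tau t^2+bt+d)$ with $\operatorname{Im}\tau>0$ and $b,d\in\mathbb C$. It is *centered* if $b=0$. For a separated set $\Lambda\subset\mathbb R^2$ put
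$$D^-(\Lambda)=\liminf_{r\to\infty}\ \inf_z\ \frac{\#(\Lambda\cap D(z,r))}{\pi r^2},$$
where $D(z,r)$ is the closed disc. By the theorem of Lyubarskii, Seip and Wallstén [10], [12], [13], the system $\{\pi_\lambda g\}_{\lambda\in\Lambda}$ is a frame exactly when $D^-(\Lambda)>1$. Windows $g_1,\dots,g_M$ are *woven over* $\Lambda$ if all the systems
$$\{\pi_\lambda g_{j(\lambda)}\}_{\lambda\in\Lambda},\qquad j:\Lambda\to\{1,\dots,M\},$$
are frames with common bounds.

Bemrose, Casazza, Gröchenig, Lammers and Lynch [3] (Problem 1) asked whether rotated and dilated Gaussians, that is, centered ones, are woven over every rectangular lattice of density greater than one. Sufficient conditions for weaving were studied by Dörfler and Faulhuber [5]. Recently Faulhuber and Lazzeri [6] found counterexamples with $M$ windows at every rational density in $(1,M)$, and with two windows at density two. This leaves the question whether any density, depending only on the number of windows, forces Gaussians to be woven. We answer it as follows.

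**Theorem 1.1.** *Let $g_1,\dots,g_M$ be Gaussians.*

*(i) They are woven over every separated set $\Lambda$ with $D^-(\Lambda)>M$.*

*(ii) If no two of them are proportional, there is a periodic separated set of density $M$ over which they are not woven.*

For the lattices considered in [3] this gives the following.

**Corollary 1.2.** *If $ab<1/M$, then any $M$ centered Gaussians are woven over $a\mathbb Z\times b\mathbb Z$. If $ab$ is rational, this holds only if $ab<1/M$.*

*Proof.* The lattice has density $1/ab$. The first assertion is Theorem 1.1(i), and the second is Proposition 5.2 below. ∎

The closest earlier positive result is Theorem C of the announcement [6]. It gives uniform frame bounds above density $M$ under three restrictions: $\Lambda$ is a lattice, the windows are obtained from one Gaussian by unipotent automorphisms of $\Lambda$ fixing a common vector, and $j(\lambda)$ is constant in the direction of that vector. In that situation the problem reduces to Jensen's formula for a product of $M$ entire functions. Theorem 1.1(i) removes all three restrictions. We do not decide what happens for centered Gaussians over lattices of irrational density below $M$.

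Part (i) is obtained by applying the next statement to the partitions of $\Lambda$.

**Theorem 1.3.** *Let $g_1,\dots,g_M$ be Gaussians, and let $d_0,r_1>0$ and $\delta>M$. Suppose that each of the sets $\Lambda_1,\dots,\Lambda_M$ is $d_0$-separated and that*
$$\sum_{i=1}^M\#(\Lambda_i\cap D(z,r_1))\ \ge\ \delta\pi r_1^2\qquad\text{for all } z. \tag{1.1}$$
*Then $\{\pi_\lambda g_i:\lambda\in\Lambda_i,\ 1\le i\le M\}$ is a frame, with bounds depending only on the windows and on $d_0,r_1,\delta$.*

*Remark.* The short-time Fourier transforms with windows $g_i$ are holomorphic, up to weights, for different complex structures on the plane. Jensen's formula therefore counts their zeros in ellipses of different shapes, and it yields a threshold that grows with the eccentricities. Theorem 3.1 replaces these ellipses by one region, adapted to the signal, which serves for all the windows. Its proof is a dimension count in the manner of Landau [9]. The passage from uniqueness to frame bounds in §4 is a version of Beurling's method of weak limits [4].

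## §2. Preliminaries

We identify $(x,\xi)$ with $z=x-i\xi$, write $|E|$ for Lebesgue measure, and put $D_L=D(0,L)$. Windows are normalized in $L^2$. The letters $C,c$ denote positive constants.

The following facts can be found in [7]. For $V_gf(z)=\langle f,\pi_zg\rangle$ one has $\|V_gf\|_2=\|f\|$ and $f=\int V_gf(w)\pi_wg\,dw$. For finitely many Gaussians $g_i$ this gives
$$V_{g_j}f(z)=\int V_{g_i}f(w)\langle\pi_wg_i,\pi_zg_j\rangle\,dw,\qquad |\langle\pi_wg_i,\pi_zg_j\rangle|\le Ce^{-2c_*|z-w|^2}, \tag{2.1}$$
with a fixed $c_*>0$.

If $\varphi(t)=2^{1/4}e^{-\pi t^2}$, then $V_\varphi f(z)=F(z)e^{-\pi|z|^2/2}$. The Bargmann transform $f\mapsto F$ is unitary onto the Fock space of entire functions in $L^2(e^{-\pi|z|^2}dz)$, and we often identify $f$ with $F$. In this space
$$\pi_zF(\zeta)=e^{\pi\bar z\zeta-\pi|z|^2/2}F(\zeta-z),\qquad |F(z)|\le\|F\|e^{\pi|z|^2/2}.$$
The Gaussians become the functions $\exp(\kappa\zeta^2+b\zeta+d)$ with $|\kappa|<\pi/2$, and
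$$\langle e^{\kappa\zeta^2+b\zeta},e^{\kappa_1\zeta^2+b_1\zeta}\rangle=\Big(1-\frac{4\kappa\bar\kappa_1}{\pi^2}\Big)^{-1/2}\exp\frac{\pi b\bar b_1+\bar\kappa_1b^2+\kappa\bar b_1^2}{\pi^2-4\kappa\bar\kappa_1}. \tag{2.2}$$

Each $S\in SL_2(\mathbb R)$ has a metaplectic operator $W$. It is unitary, preserves the classes of Gaussians and of centered Gaussians, and satisfies
$$|V_{Wg}Wf(Sz)|=|V_gf(z)|. \tag{2.3}$$
This identity remains true if $W$ is multiplied by a time-frequency shift. Any Gaussian $g$ is carried to a multiple of $\varphi$ by such a product. Hence there is $S_g\in SL_2(\mathbb R)$ such that $V=V_gf$ has the form
$$|V(z)|=|F(S_gz)|\,e^{-\pi|S_gz|^2/2},\qquad F\text{ entire}. \tag{2.4}$$
Formulas (2.1), (2.3) and (2.4) also hold for tempered distributions $f$.

Call a function $u\not\equiv-\infty$ *$g$-admissible* if $u(z)+\pi|S_gz|^2/2$ is subharmonic in the variable $S_gz$. With $\Delta_g$ the Laplacian in that variable, $\nu=1+\frac1{2\pi}\Delta_gu$ is a positive measure. The density $\rho$ of its absolutely continuous part will be called the *zero density* of $u$.

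Suppose that $V_n\not\equiv0$ have the form (2.4), and let $R_n\to\infty$. The *scaled logarithms*
$$u_n(z)=R_n^{-2}\log|V_n(R_nz)|$$
are $g$-admissible. Their measures $\nu_n$ give mass $R_n^{-2}$ to each zero of $V_n(R_n\,\cdot)$, counted with multiplicity. We shall use the compactness theorem for subharmonic functions ([8], Theorem 4.1.9). If the $u_n$ are locally uniformly bounded above and do not tend to $-\infty$ locally uniformly, then a subsequence converges in $L^1_{\rm loc}$ to a $g$-admissible $u$. Along that subsequence $\nu_n\to\nu$ weakly, and
$$\limsup_n\ \max_K\,(u_n-\psi)\le\max_K\,(u-\psi) \tag{2.5}$$
for every compact $K$ and continuous $\psi$.

A subharmonic function $U\not\equiv-\infty$ on $\mathbb C$ has, at almost every $y$, a real Taylor polynomial $T_y$ of degree at most two, in the sense that
$$\lim_{r\to0}\ r^{-4}\int_{D(y,r)}|U-T_y|=0. \tag{2.6}$$
Indeed, by [1] a vector field whose curl and divergence are measures is differentiable in the $L^1$ sense almost everywhere. One applies this to $\nabla U$ and uses Poincaré's inequality. We write
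$$T_y(z)=\operatorname{Re}p_y(z)+a_y|z-y|^2,$$
with $p_y$ a holomorphic polynomial of degree at most two. The mean value property gives $T_y(y)=U(y)$. Testing against rescaled bump functions shows that the absolutely continuous part of $\Delta U/2\pi$ has density $2a_y/\pi$ (see also [2]).

If two such functions agree almost everywhere on a set, their Taylor polynomials agree at almost every density point of that set. Consequently, *two $g$-admissible functions that agree almost everywhere on a set have the same zero density almost everywhere on it.*

**Lemma 2.1.** *Suppose that (2.6) holds uniformly for $y$ in a compact set $K$, and that the coefficients of $T_y$ are bounded on $K$. There is an increasing function $\omega$ on $[0,1]$, with $\omega(0+)=0$, such that for $y,y'\in K$:*

*(a) $U(z)\le T_y(z)+\omega(|z-y|)|z-y|^2$ if $|z-y|\le1$;*

*(b) $|\nabla(T_y-T_{y'})(z)|\le\omega(d)d$ and $|a_y-a_{y'}|\le\omega(d)$ if the mutual distances of $y,y',z$ are at most $d\le1$.*

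*Proof.* Let $e(r)$ be the supremum of the expression in (2.6) over $y\in K$ and radii at most $r$. Put $r=|z-y|$. For $0<\theta\le1$, the sub-mean value inequality on $D(z,\theta r)$ gives
$$U(z)-T_y(z)\le C(\theta^{-2}e(2r)+\theta^2)r^2.$$
Optimizing in $\theta$ proves (a). For (b), note that $\int_{D(y,d)}|T_y-T_{y'}|\le17e(2d)d^4$. Rescale to the unit disc and use the equivalence of norms on quadratic polynomials. ∎

We also need the interpolation theorem of [13] in the following form. Let $0<\eta<1$ and $a>0$, and let $\Gamma$ be a subset of a translate of a square lattice of density $(1-\eta)2a/\pi$. Then
$$\Big(e^{a(2\mu\bar\lambda-|\lambda|^2-|\mu|^2)}\Big)_{\lambda,\mu\in\Gamma}\ \ge\ c_\eta I, \tag{2.7}$$
where $c_\eta>0$ depends only on $\eta$. The matrix is the Gram matrix of normalized reproducing kernels for the weight $e^{-2a|z|^2}$. Independence of $a$ and of the translate follows by dilation and translation.

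## §3. An area bound for the zeros

Fix Gaussians $g_1,\dots,g_M$, compact sets $X_1,\dots,X_M$, and a number $t>0$. Let $R_n\to\infty$, and abbreviate $R=R_n$ and $N=R_n^2$. We consider functions $f_n\in L^2(\mathbb R)$ which satisfy, for all $i$ and all large $n$,
$$|V_{g_i}f_n(Rz)|\le e^{N(C_0-c_0|z|^2)}\quad(z\in\mathbb C),\qquad\quad |V_{g_i}f_n(Rz)|\le e^{-tN}\quad(z\notin X_i), \tag{3.1}$$
with fixed $C_0,c_0>0$. This section is devoted to the following estimate.

**Theorem 3.1.** *Assume (3.1). Suppose that, for some $k$, the scaled logarithms of $V_{g_k}f_n$ converge in $L^1_{\rm loc}$ to a $g_k$-admissible function $u$ with zero density $\rho$. Then*
$$\int_{\{u>-t\}}\rho\ \le\ |X_1\cap\dots\cap X_M|.$$

By (2.3) we may assume that $g_k=\varphi$. Let $F_n$ be the Bargmann transform of $f_n$. Denote by $\mathcal O(\varepsilon)$ the set of operators
$$\Omega F(\zeta)=e^{\alpha\zeta^2+\beta R\zeta+\gamma R^2}F(q\zeta+vR),\qquad |\alpha|,|\beta|,|\gamma|,|v|,|q-1|\le\varepsilon .$$
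We first show that the functions $\Omega F_n$ lie exponentially close to a space of dimension about $N|\bigcap X_i|$. We then form from them about $N\int_{\{u>-t\}}\rho$ functions which stay independent after projection to that space.

**Lemma 3.2.** *Let $\eta,s>0$. There are $\varepsilon_0>0$ and, for large $n$, subspaces $\mathcal V_n$ of the Fock space such that*
$$\dim\mathcal V_n\le\big(|X_1\cap\dots\cap X_M|+\eta\big)N,\qquad \operatorname{dist}(\Omega F_n,\mathcal V_n)\le e^{-(t-s)N}\quad(\Omega\in\mathcal O(\varepsilon_0)).$$

*Proof.* Choose compactly supported continuous functions $0\le\chi_i\le1$, equal to $1$ on neighbourhoods $X_i'$ of $X_i$, and a number $0<\sigma<1$, so that
$$\sigma^{-1}\int\prod_i\chi_i^2<\Big|\bigcap_i X_i\Big|+\eta.$$
Define positive contractions and their product by
$$\Theta_ih=\int\chi_i(w/R)V_{g_i}h(w)\,\pi_wg_i\,dw,\qquad \Theta=\Theta_1\cdots\Theta_M.$$
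By (2.1), $\|\Theta_i\pi_z\varphi-\chi_i(z/R)\pi_z\varphi\|\to0$ uniformly in $z$. Also $\|\Theta\pi_z\varphi\|$ has Gaussian decay in the distance from $z$ to $R\operatorname{supp}\chi_M$. Thus
$$\operatorname{tr}\Theta^*\Theta=\int\|\Theta\pi_z\varphi\|^2dz=N\Big(\int\prod_i\chi_i^2+o(1)\Big).$$
The spectral subspace $\mathcal V_n$ of $\Theta^*\Theta$ for $[\sigma,1]$ therefore has the required dimension. For every $h$,
$$(1-\sigma)\operatorname{dist}(h,\mathcal V_n)\le\|h-\Theta^*\Theta h\|\le2\sum_i\|h-\Theta_ih\|\le2\sum_i\Big(\int_{\mathbb C\setminus RX_i'}|V_{g_i}h|^2\Big)^{1/2}. \tag{3.2}$$

It remains to estimate these integrals for $h=\Omega F_n$, where $\Omega\in\mathcal O(\varepsilon)$ and $\varepsilon$ is small. Put $e_w(\zeta)=e^{\pi\bar w\zeta}$, so that
$$\Omega e_w(\zeta)=\exp\big(\alpha\zeta^2+(\beta R+\pi q\bar w)\zeta+\gamma R^2+\pi vR\bar w\big).$$
By (2.2), $\|\Omega e_w\|\le Ce^{\pi|w|^2/2+C\varepsilon(N+|w|^2)}$. In view of (3.1), the integral
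$$\Omega F_n=\int F_n(w)\,\Omega e_w\,e^{-\pi|w|^2}dw$$
converges in the Fock space. Hence $\langle\Omega F_n,G\rangle=\langle F_n,G'\rangle$ for $G=\pi_zg_i$, where $G'(w)=\langle G,\Omega e_w\rangle$.

Write $G(\zeta)=\exp(\kappa\zeta^2+b(z)\zeta+d(z))$. Here $b$ is a real-affine bijection of $\mathbb C$, and $d$ is a polynomial of degree at most two in $z,\bar z$. Put $Z=R+|z|$. Formula (2.2) gives $G'(w)=\exp(\kappa'w^2+b'w+d')$ with
$$\kappa'-\kappa=O(\varepsilon),\qquad b'-b(z)=O(\varepsilon Z),\qquad d'-d(z)=O(\varepsilon Z^2).$$
Now
$$G'(w)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-x^2/2}\exp\Big(\kappa w^2+\big(b'+x\sqrt{2(\kappa'-\kappa)}\big)w+d'\Big)dx .$$
The last exponential equals $e^{d'-d(z_x)}\pi_{z_x}g_i$ for a point $z_x$ satisfying
$$|z_x-z|\le C(\varepsilon Z+\sqrt\varepsilon|x|).$$
It follows that $\operatorname{Re}(d'-d(z_x))\le C\varepsilon Z^2+x^2/4$, and so
$$|V_{g_i}\Omega F_n(z)|\le Ce^{C\varepsilon Z^2}\sup_{x\in\mathbb R}\ e^{-x^2/8}|V_{g_i}f_n(z_x)|. \tag{3.3}$$

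Let $z=Ry$ with $y\notin X_i'$. Fix $A$ and $Y\ge1$ so that $A^2/8\ge C_0+c_0+t$ and $c_0Y^2/4\ge C_0+t$. We claim that, for small $\varepsilon$, the supremum in (3.3) is at most
$$\exp\Big(-N\big[t+\tfrac{c_0}4(|y|^2-Y^2)_+\big]\Big).$$
For $|x|\ge AZ$ this follows from $|V_{g_i}f_n|\le e^{C_0N}$. For $|x|\le AZ$ one has $|z_x/R-y|\le C\sqrt\varepsilon(1+|y|)$. If $|y|\le Y$, then $z_x/R\notin X_i$, and the second bound in (3.1) applies. If $|y|\ge Y$, then $|z_x/R|\ge|y|/2$, and the first bound applies. This proves the claim.

Each integral in (3.2) is therefore at most $CNe^{-2(t-C\varepsilon)N}$, which gives the lemma. ∎

*Proof of Theorem 3.1.* By (3.1) the set $\{u>-t\}$ is bounded, so $J=\int_{\{u>-t\}}\rho$ is finite. We may suppose that $J>0$. Fix $0<\eta<\min(J,\frac12)$ and put
$$\Phi(z)=F_n(Rz),\qquad U_n=N^{-1}\log|\Phi|,\qquad U(z)=u(z)+\tfrac\pi2|z|^2 .$$
Then $U_n\to U$ in $L^1_{\rm loc}$. Functions of $z$ will be regarded as elements of the Fock space through $\zeta=Rz$.

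*Step 1: a compact set of regular points.* By Egorov's theorem there are a compact set $K$ satisfying the hypotheses of Lemma 2.1 and numbers $s,a_*>0$ such that
$$\int_K\rho>J-\eta,\qquad\quad u(y)\ge-t+3s,\quad a_y\ge a_*,\quad\rho(y)=2a_y/\pi\qquad(y\in K).$$
Choose $0<r_0\le\eta/5$ with $5\omega(5r_0/\eta)\le a_*\eta/4$. Remove from $K$ a thin open neighbourhood of the lines of a fine grid, keeping $\int_K\rho>J-\eta$. We may then assume that $K$ lies in the interiors of finitely many disjoint closed squares $\Pi_j$ of diameter at most $r_0$.

Polynomials are locally uniform limits of finite sums $\sum c_\beta e^{\beta z}$. By Runge's theorem there are such sums $E_j$ with
$$|E_j|\ge1\ \text{ on }\Pi_j,\qquad |E_j|\le e^{-1}\ \text{ on }\Pi_{j'}\quad(j'\ne j).$$
Take $\varepsilon_0$ and $\mathcal V_n$ from Lemma 3.2.

We shall choose small positive numbers $\varepsilon,\theta,r$, in this order, and finally let $n\to\infty$. Constants denoted by $C$ or $C_1$ may depend on the data already fixed, but not on $\varepsilon,\theta,r,n$.

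*Step 2: the nodes.* Consider the squares $Q$ of a grid of side $r$ which meet $K$. For small $r$, each lies in one $\Pi_j$. Pick $y_Q\in Q\cap K$, and write $T_Q,p_Q,a_Q$ for the Taylor data at $y_Q$. Let $Q^\circ$ be the concentric square of side $(1-\eta)r$. Since $\rho$ is continuous on $K$, we have $\sum_Q\rho(y_Q)r^2>J-\eta$ for small $r$.

Take $r$ so small that $36\omega(6r)<\theta$. Apply Lemma 2.1(a) separately for $|z-y_Q|\le6r$ and for $|z-y_Q|\ge6r$, and then use (2.5). For large $n$ this gives
$$U_n(z)\le T_Q(z)+\theta r^2+C\big(|z-y_Q|-3r\big)_+^2\qquad(|z-y_Q|\le1). \tag{3.4}$$
By (2.6) and Chebyshev's inequality, for small $r$ and large $n$ the inequality
$$U_n(\lambda)\ge T_Q(\lambda)-\theta r^2 \tag{3.5}$$
holds on a subset of $Q^\circ$ of measure at least $(1-\eta)|Q^\circ|$.

Intersect this subset with a translate of the square lattice of density $(1-\eta)2a_QN/\pi$, and call the intersection $\Gamma_Q$. By averaging over translates, we can arrange that $\#\Gamma_Q\ge(1-\eta)^4\rho(y_Q)r^2N$. Thus $\Gamma=\bigcup_Q\Gamma_Q$ satisfies
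$$(1-\eta)^4(J-\eta)N\le\#\Gamma\le CN. \tag{3.6}$$

*Step 3: peak functions.* Let $\lambda\in\Gamma_Q$ and put
$$P_\lambda(z)=p_Q(z)+a_Q\big(2(z-y_Q)\overline{(\lambda-y_Q)}-|\lambda-y_Q|^2\big).$$
Then
$$T_Q(z)=\operatorname{Re}P_\lambda(z)+a_Q|z-\lambda|^2. \tag{3.7}$$
For $q\in\mathbb C$ define
$$z_q=\lambda+q(z-\lambda),\qquad \Phi_q(z)=e^{N(P_\lambda(z)-P_\lambda(z_q))}\Phi(z_q).$$
This is entire in $q$. At $q=0$ it equals $c_\lambda e^{NP_\lambda(z)}$, where $c_\lambda=\Phi(\lambda)e^{-NP_\lambda(\lambda)}$. By (3.5), $|c_\lambda|\ge e^{-\theta r^2N}$.

We want to reproduce the value at $q=0$ using only values of $q$ near $1$. For this purpose set
$$q_0=1-\varepsilon,\qquad B(q)=q_0\frac{1-q_0q}{q_0-q},\qquad m=\lceil3\theta r^2N/\varepsilon\rceil,$$
and define
$$h_\lambda=-\frac1{2\pi i\,c_\lambda}\oint_{|q-q_0|=\varepsilon^2}B(q)^m\,\Phi_q\,\frac{dq}q. \tag{3.8}$$
On this circle $|B|\le2/\varepsilon$, $|1-q|\le2\varepsilon$ and $|q|^2\le1-\varepsilon$. In particular, $h_\lambda$ is the integral of $\Phi_q$ against a measure of total variation at most $e^{C_\varepsilon\theta r^2N}$, with $C_\varepsilon$ depending only on $\varepsilon$. We choose $\theta$ so that
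$$(C_\varepsilon+2)\theta\le a_*\varepsilon\eta^2/4. \tag{3.9}$$
We now estimate $h_\lambda$ at the nodes $\mu\in\Gamma$.

Suppose first that $\mu\in\Gamma_Q$. Since $B(0)=1$, the residue theorem gives
$$h_\lambda(\mu)=e^{NP_\lambda(\mu)}-\frac1{2\pi i\,c_\lambda}\oint_{|q|=1}B(q)^m\,\Phi_q(\mu)\,\frac{dq}q .$$
For $|q|=1$ one has $|B(q)|=q_0$, $|\mu_q-\lambda|=|\mu-\lambda|$ and $|\mu_q-y_Q|\le3r$. By (3.4) and (3.7), $|\Phi_q(\mu)|\le e^{N(T_Q(\mu)+\theta r^2)}$. As $q_0^m\le e^{-3\theta r^2N}$, we obtain
$$\big|h_\lambda(\mu)-e^{NP_\lambda(\mu)}\big|\,e^{-NT_Q(\mu)}\le e^{-\theta r^2N}. \tag{3.10}$$

Suppose next that $\mu\in\Gamma_{Q'}$ with $Q'\ne Q$, so that $d=|\mu-\lambda|\ge\eta r$. Here we use the small circle in (3.8), on which $|\mu_q-\mu|\le2\varepsilon d$. Put $\Psi=T_{Q'}-T_Q$. From (3.4) for $Q'$ and from (3.7),
$$N^{-1}\log|\Phi_q(\mu)|-T_{Q'}(\mu)\le a_Q(|q|^2-1)d^2+\Psi(\mu_q)-\Psi(\mu)+\theta r^2+C\varepsilon^2d^2. \tag{3.11}$$

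If $Q$ and $Q'$ lie in the same $\Pi_j$, then $d\le r_0$. The points $y_Q$, $y_{Q'}$ and the points of the segment $[\mu,\mu_q]$ are within $5d/\eta$ of one another. Lemma 2.1(b) and the choice of $r_0$ give $|\nabla\Psi|\le a_*d/4$ on that segment. For small $\varepsilon$, the right side of (3.11) is then at most
$$-\tfrac12a_*\varepsilon d^2+C\varepsilon^2d^2+\theta r^2\le-\tfrac14a_*\varepsilon\eta^2r^2+\theta r^2 .$$
Together with (3.9) this yields
$$|h_\lambda(\mu)|\,e^{-NT_{Q'}(\mu)}\le e^{-\theta r^2N}. \tag{3.12}$$

If $Q$ and $Q'$ lie in different squares $\Pi_j$, we use only $d\le C$ and $|\nabla\Psi|\le C$. Then (3.11) and (3.9) give
$$|h_\lambda(\mu)|\,e^{-NT_{Q'}(\mu)}\le e^{C_1\varepsilon N}. \tag{3.13}$$

*Step 4: the dimension count.* Let $l=\lceil(C_1+1)\varepsilon N\rceil$. For $\lambda\in\Gamma\cap\Pi_j$ put $H_\lambda=E_j^{\,l}h_\lambda$. For $\mu\in\Gamma_Q\subset\Pi_j$ define the functional
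$$\ell_\mu(H)=H(\mu)\,E_j(\mu)^{-l}\,e^{-NT_Q(\mu)-iN\operatorname{Im}p_Q(\mu)}.$$
By (3.10), (3.12) and (3.13), the matrix $(\ell_\mu(H_\lambda))_{\lambda,\mu\in\Gamma}$ differs in each entry by at most $e^{-\theta r^2N}+e^{-\varepsilon N}$ from a block diagonal matrix. Its block indexed by $\Gamma_Q$ is the matrix (2.7), with $a=a_QN$ and nodes $\Gamma_Q-y_Q$. So the block diagonal matrix is bounded below by $c_\eta$.

Expand $E_j^{\,l}$ into exponentials and use (3.8). This exhibits $H_\lambda$ as an integral of functions $\Omega F_n$, with $\Omega\in\mathcal O(C\varepsilon)$, against a measure of total variation at most $e^{C\varepsilon N}$. We require $C\varepsilon\le\min(\varepsilon_0,s)$. By Lemma 3.2, the orthogonal projection $H_\lambda'$ of $H_\lambda$ onto $\mathcal V_n$ satisfies
$$\|H_\lambda-H_\lambda'\|\le e^{-(t-2s)N}.$$
On the other hand, since $T_Q(y_Q)=U(y_Q)$,
$$\|\ell_\mu\|\le e^{N(\pi|\mu|^2/2-T_Q(\mu))}\le e^{(t-3s+Cr)N}.$$
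If $Cr\le s/2$, replacing $H_\lambda$ by $H_\lambda'$ changes each matrix entry by at most $e^{-sN/2}$.

All the errors are exponentially small in $N$, and the matrix has at most $CN$ rows. Hence $(\ell_\mu(H_\lambda'))$ is invertible for large $n$, and $\#\Gamma\le\dim\mathcal V_n$. By (3.6),
$$(1-\eta)^4(J-\eta)\le|X_1\cap\dots\cap X_M|+\eta .$$
Letting $\eta\to0$ finishes the proof. ∎

## §4. The frame bounds

Here we prove Theorem 1.3. The upper bound follows from the sub-mean value estimate $|V_{g_i}f(\lambda)|^2\le C\int_{D(\lambda,d_0/2)}|V_{g_i}f|^2$. We assume that there is no uniform lower bound, and derive a contradiction.

**Lemma 4.1.** *There are continuous functions $V_1,\dots,V_M$, none identically zero, such that $V_i$ has the form (2.4) for $g_i$ and*
$$|V_i(z)|\le Ce^{|z|/2},\qquad V_j(z)=\int V_i(w)\langle\pi_wg_i,\pi_zg_j\rangle\,dw. \tag{4.1}$$
*Moreover, $V_i$ vanishes on a separated set $\Lambda_i$, and these sets satisfy (1.1).*

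*Proof.* Take a unit vector $f$ and sets $\Lambda_i$ as in Theorem 1.3 with $\sum_i\sum_{\lambda\in\Lambda_i}|V_{g_i}f(\lambda)|^2\le1/n$. Put
$$a(z)=\max_w|V_{g_1}f(w)|^2e^{-|w-z|},\qquad b(z)=\sum_i\sum_{\lambda\in\Lambda_i}|V_{g_i}f(\lambda)|^2e^{-|\lambda-z|}.$$
Then $\int a\ge1$ and $\int b\le2\pi/n$, so $b(z)\le7a(z)/n$ for some $z$. Let $y$ be a point where the maximum defining $a(z)$ is attained. The triangle inequality gives
$$|V_{g_1}f(w)|^2\le|V_{g_1}f(y)|^2e^{|w-y|},\qquad b(y)\le\tfrac7n|V_{g_1}f(y)|^2 .$$
Replace $f$ by $\pi_{-y}f/|V_{g_1}f(y)|$ and $\Lambda_i$ by $\Lambda_i-y$. Now
$$|V_{g_1}f(0)|=1,\qquad |V_{g_1}f(w)|\le e^{|w|/2},\qquad b(0)\le7/n.$$

By (2.1), the transforms $V_{g_i}f$ so obtained are bounded by $Ce^{|z|/2}$ and are locally equicontinuous. Along a subsequence of $n$ they converge locally uniformly to functions $V_i$, while the counting measures of the sets converge weakly to those of separated sets $\Lambda_i$. Condition (1.1) persists because the discs are closed, and $V_i=0$ on $\Lambda_i$. Montel's theorem gives (2.4), and dominated convergence gives (4.1). Since $|V_1(0)|=1$, it follows from (4.1) that no $V_i$ vanishes identically. ∎

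Choose $R=R_n\to\infty$ so that the scaled logarithms of each $V_i$ converge to a $g_i$-admissible function $u_i\le0$. This is possible because $V_i$ is nonzero at some fixed point. The same observation and (2.5) show that $u_i(0)=0$.

Averaging (1.1) over $z$ shows that the sum of the limit measures of the zeros is at least $\delta$ times Lebesgue measure. The zero densities $\rho_i$ of the $u_i$ therefore satisfy
$$\rho_1+\dots+\rho_M\ge\delta\qquad\text{a.e.} \tag{4.2}$$
From (4.1), with $N=R^2$, we have $|V_j(Rz)|\le C\sup_w|V_i(Rw)|e^{-c_*N|z-w|^2}$. Using (2.5) on compact sets and the growth bound outside them, we get
$$u_j(z)\le\max_w\big(u_i(w)-c_*|z-w|^2\big). \tag{4.3}$$
This holds at first almost everywhere. The right side is continuous, so the sub-mean value property extends it to every $z$.

The common region in which the zeros will be counted is
$$\mathcal E_t=\{z:\ u_i(z)>-t\ \text{ for all }i\}.$$

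**Lemma 4.2.** *There are $r_2,c_2>0$ such that $|\mathcal E_{t+1}\cap D(z,r_2)|\ge c_2$ whenever $0<t\le4$ and $u_1(z)\ge-t$.*

*Proof.* Let $u=\max_iu_i$, and let $\sigma>0$ be small. The function $u(w)-\sigma|w-z|$ attains its maximum at some point $y$. Then
$$|y-z|\le4/\sigma,\qquad u(y)\ge-t,\qquad u(w)\le u(y)+\sigma|w-y|\quad\text{for all }w.$$
By (4.3), for each $i$ there is $w_i$ with $u_i(w_i)\ge u(y)+c_*|w_i-y|^2$. This forces $|w_i-y|\le\sigma/c_*$.

Take an ellipse $\{w:|S_{g_i}(w-w_i)|\le C\sigma\}$ containing $D(y,\sigma)$. On it $u_i\le u(y)+C\sigma^2$. By admissibility, the mean of $u_i$ over it is at least $u(y)-C\sigma^2$. Hence
$$\int_{D(y,\sigma)}(u(y)-u_i)_+\le C\sigma^4 ,$$
with $C$ depending only on the windows. For small $\sigma$, all the inequalities $u_i>u(y)-1$ therefore hold together on at least half of $D(y,\sigma)$. ∎

In particular $|\mathcal E_t|>0$ for $t>1$. Define $b>0$ by $c_*b^2=6$.

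**Lemma 4.3.** *Let $1<t<4$, and suppose that $\{\min_iu_i=-t\}$ has measure zero. For all large $L$,*
$$|\mathcal E_t\cap D_{L-b}|\le C\,\Big|\mathcal E_{t+1}\cap\big\{z:\ \big||z|-L\big|\le r_2+2b\big\}\Big|,$$
*where $C$ does not depend on $L$.*

*Proof.* Take $L$ so large that $\mathcal E=\mathcal E_t\cap D_{L-b}$ has positive measure, and put
$$f_n=\int_{|w|\le LR}V_1(w)\,\pi_wg_1\,dw\ \in L^2(\mathbb R).$$
By (2.1) and (4.1), for large $n$,
$$|V_{g_i}f_n(Rz)-V_i(Rz)|\le e^{-5N}\qquad(|z|\le L-b), \tag{4.4}$$
$$|V_{g_i}f_n(Rz)|\le C\max_{|w|\le L}|V_1(Rw)|\,e^{-c_*N|z-w|^2}\qquad(z\in\mathbb C). \tag{4.5}$$
The first condition in (3.1) follows from (4.5). For the second, define the compact set
$$Y=\big\{z:\ \big||z|-L\big|\le b,\ \text{ and }u_1(w)\ge-t\text{ for some }w\in D(z,b)\big\}.$$
Let $X_i$ be any compact neighbourhood of $Y\cup(\{u_i\ge-t\}\cap D_{L-b})$. We check the bound $e^{-tN}$ outside the interior of $X_i$.

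- In $D_{L-b}$ we are on a compact set where $\max u_i<-t$. Use (2.5) and (4.4).
- In the annulus $||z|-L|\le b$ we are on a compact set on whose closed $b$-neighbourhood $\max u_1<-t$. Use (2.5) and (4.5). Points $w$ with $|w-z|\ge b$ contribute at most $e^{-5N}$.
- For $|z|\ge L+b$, the right side of (4.5) is at most $e^{-5N}$.

Thus (3.1) holds. By (4.4), the scaled logarithms of $V_{g_i}f_n$ tend to $u_i$ in measure on $\mathcal E$. Along a subsequence they therefore converge to $g_i$-admissible functions equal to $u_i$ almost everywhere on $\mathcal E$. By §2, their zero densities equal $\rho_i$ almost everywhere on $\mathcal E$.

Apply Theorem 3.1, and then shrink the neighbourhoods $X_i$. This gives
$$\int_{\mathcal E}\rho_i\le|\mathcal E|+|Y|\qquad(1\le i\le M).$$
Summing over $i$ and using (4.2), we obtain
$$(\delta-M)|\mathcal E|\le M|Y|.$$
By Lemma 4.2, $|\mathcal E_{t+1}\cap D(z,r_2+b)|\ge c_2$ for each $z\in Y$. Integrating over $Y$ bounds $|Y|$ by a constant times the measure on the right side of the statement. ∎

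*Proof of Theorem 1.3.* Choose $t_0\in(1,2)$ so that Lemma 4.3 applies to $t=t_0,\ t_0+1,\ t_0+2$. Only countably many values are excluded. Put $m(t,X)=|\mathcal E_t\cap D_X|$. Integrating the inequality of the lemma over $X+b\le L\le2X+b$ gives
$$X\,m(t,X)\le C\,m(t+1,3X)$$
for large $X$. Three applications yield
$$X^3m(t_0,X)\le C\,m(t_0+3,27X)\le CX^2 .$$
But $m(t_0,X)$ is nondecreasing and eventually positive. This contradiction proves Theorem 1.3, and with it Theorem 1.1(i). ∎

## §5. Theta functions and the critical density

For a positive integer $p$ and a $p$-periodic sequence $c\ne0$, consider the Dirac comb $f_c=\sum_{k\in\mathbb Z}c_k\delta_k$. For a Gaussian $g$,
$$V_gf_c(x,\xi)=e^{\pi ix\xi}\sum_kc_k\,\overline{g(k-x)}\,e^{-2\pi ik\xi}. \tag{5.1}$$
Its modulus is periodic under $p\mathbb Z\times\mathbb Z$. The entire functions in (2.4) are Theta functions of order $p$, with a factor of automorphy independent of $c$. As $c$ varies they fill the whole $p$-dimensional space of such functions. Each has $p$ zeros per period cell, so the zeros have density one. By Abel's theorem, a collection of $p$ points occurs as the zeros for some $c$ exactly when its sum has one prescribed value modulo the periods (see [11]).

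**Lemma 5.1.** *If $V_{g_i}f_c$ vanishes on a separated set $\Lambda_i$ for each $i$, then $\{\pi_\lambda g_i:\lambda\in\Lambda_i,\ 1\le i\le M\}$ is not a frame.*

*Proof.* Let $h_R=\int_{D_R}V_{g_1}f_c(w)\pi_wg_1\,dw$. By (2.1), $V_{g_i}h_R$ differs from $1_{D_R}V_{g_i}f_c$ by $O(e^{-c_*(|z|-R)^2})$. Periodicity shows that $\|h_R\|^2$ is at least a positive multiple of $R^2$, whereas $\sum_i\sum_{\lambda\in\Lambda_i}|V_{g_i}h_R(\lambda)|^2=O(R)$. ∎

*Proof of Theorem 1.1(ii).* The quotients $g_i/g_j$, $i\ne j$, are nonconstant entire functions. After a dilation we may assume that $g_i(0)g_j(1)\ne g_i(1)g_j(0)$ for $i\ne j$. For large $p$, formula (5.1) shows that the functionals
$$\ell_{i,z}:c\mapsto V_{g_i}f_c(z)$$
on $\mathbb C^p$ are all nonzero, and that $\ell_{i,0}$ and $\ell_{j,0}$ are independent for $i\ne j$. By the first property and parametric transversality, for almost every $c$ all the zeros of every $V_{g_i}f_c$ are simple.

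Fix $i\ne j$. The set $A$ of points $z$ at which $\ell_{i,z}$ and $\ell_{j,z}$ are dependent is a proper real-analytic subset of the plane. It is therefore covered by countably many smooth curves. Over each such curve, the pairs $(z,c)$ with $\ell_{i,z}(c)=0$ form a manifold of real dimension $2p-1$. Over the complement of $A$, the pairs with $\ell_{i,z}(c)=\ell_{j,z}(c)=0$ form a manifold of dimension $2p-2$. All these manifolds project to null sets in $\mathbb C^p$.

Hence, for almost every $c$, the $M$ zero sets are disjoint and each has density one. Their union is periodic, separated, and of density $M$. Lemma 5.1 applies. ∎

We end with the lattice examples used in Corollary 1.2. The case $D<M$ and the case $D=M=2$ are due to Faulhuber and Lazzeri [6], as is the use of chirps that act trivially on a grid. We include these cases for completeness.

**Proposition 5.2.** *Let $\Lambda$ be a lattice of rational density $D\le M$. There are $M$ centered Gaussians which are not woven over $\Lambda$.*

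*Proof.* By (2.3) and translation invariance, it suffices to treat one coset of one lattice of density $D$. In each case we cover such a coset by the zero sets of $M$ functions (5.1) with the same $c$, and apply Lemma 5.1.

Multiplication by $e^{2\pi it^2}$ fixes $f_c$. So does the Fourier multiplier $e^{-2\pi ip^2\xi^2}$, since $\hat f_c$ is supported in $p^{-1}\mathbb Z$. These are metaplectic operators for
$$S_1(x,\xi)=(x,\xi+2x),\qquad S_2(x,\xi)=(x+2p^2\xi,\xi).$$
Let $Z$ be the zero set of $V_\varphi f_c$. By (2.3), the image of $Z$ under any word in $S_1,S_2$ is the zero set of $V_gf_c$ for a centered Gaussian $g$.

*The case $D<M$.* Write $M/D=p/q$ with integers $p>q>0$, and put $x_0=1/(2qM)$. The requirement that $Z$ contain $(x_0+\frac pq\mathbb Z)\times\mathbb Z$ imposes $q$ linear conditions on $c\in\mathbb C^p$, so it has a nonzero solution. The sets $S_1^{qj}Z$, $0\le j<M$, then cover $(x_0+\frac pq\mathbb Z)\times\frac1M\mathbb Z$.

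*The case $D=M$ even.* Take $p=2$, with $c_k=1$ for even $k$ and $c_k=-\gamma$ for odd $k$. If $\overline{g(t)}=e^{\pi i\tau t^2}$ and $q=e^{\pi i\tau}$, then $V_gf_c(0,\xi)=0$ provided that
$$\frac{\sum_{k\text{ odd}}q^{k^2}e^{-2\pi ik\xi}}{\sum_{k\text{ even}}q^{k^2}e^{-2\pi ik\xi}}=\gamma .$$
The left side is even in $\xi$ and equals $2q\cos2\pi\xi+O(q^2)$ near $q=0$. Put $\xi_j=(2j+1)/4M$ for $0\le j<M$. Since $M$ is even, $\cos2\pi\xi_j\ne0$. For one small $\gamma\ne0$ and every $j$, the equation with $\xi=\xi_j$ thus has a solution with $0<|q|<1$. The corresponding Gaussian gives zeros on $2\mathbb Z\times(\pm\xi_j+\mathbb Z)$. These sets cover $2\mathbb Z\times(\frac1{4M}+\frac1{2M}\mathbb Z)$.

*The case $D=M$ odd.* Take $p=M$ and use the coordinates $(x/M,\xi)$. The period lattice becomes $\mathbb Z^2$, and $\mathbb Z\times\frac1M\mathbb Z$ becomes $\frac1M\mathbb Z^2$. For $c\equiv1$ the zeros are $((k+\frac12)/M,\frac12)$, so the prescribed sum in Abel's theorem is $(\frac12,\frac12)$. Put
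$$v=\tfrac1M(1,1),\qquad z_0=(\tfrac12,\tfrac12)+\tfrac1Mv .$$
The $M$ points
$$z_0-v,\qquad z_0+(k/M,0)\quad(1\le k\le M-1)$$
have this sum modulo $\mathbb Z^2$. They therefore represent $Z$ for some $c$. They also meet each orbit of translation by $v$ in $(z_0+\frac1M\mathbb Z^2)/\mathbb Z^2$ exactly once. In the present coordinates
$$S_1S_2=\begin{pmatrix}1&2M\\2M&1+4M^2\end{pmatrix},$$
and this matrix acts on $z_0+\frac1M\mathbb Z^2$ as translation by $2v$ modulo $\mathbb Z^2$. As $M$ is odd, the sets $(S_1S_2)^jZ$, $0\le j<M$, cover the coset. ∎
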